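\documentclass[journal,comsoc]{IEEEtran}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{braket}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Information Reconciliation with Net Cost below the Slepian--Wolf Limit for Decoy-State Quantum Key Distribution over a Satellite Downlink}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A satellite pass lasts a few minutes, so the post-processing of Quantum Key Distribution (QKD) should waste as little key as possible. Scarinzi \emph{et al.} lengthened the key of Decoy-State BB84 by almost 3\% by giving the decoder the instantaneous Quantum Bit Error Rate (QBER). While every disclosed parity is charged one bit, this approach ends at the Slepian--Wolf limit. We go further by interaction. First, we prove a finite-key bound, composably secure against coherent attacks, under which short parities cost less than one bit. Second, we give a tree protocol that discloses the Slepian--Wolf amount and has a closed-form key rate. With five round trips, its asymptotic signal-state rate exceeds that of \emph{ideal} one-way reconciliation by 2.6\%, 3.5\% and 9.4\% at three operating points of the same downlink. Third, we bound the rate of every two-way post-processing, which determines the optimum at small QBER $q$ to within $O(q)$. If dark counts are negligible and errors do not depend on the photon number, the tree protocol attains at least 81\% of the largest possible gain as $q\to0$.
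\end{abstract}

\section{Introduction}

\IEEEPARstart{Q}{uantum} computers would break the public-key schemes that protect most present-day traffic~\cite{shor}. QKD~\cite{bb84} offers keys whose secrecy does not rest on computational assumptions, and satellites carry it beyond the range of optical fiber~\cite{micius}. A satellite in low orbit, however, delivers a limited number of detections per pass. Much of the secrecy they contain is then spent on Information Reconciliation (IR), in which Alice discloses parities so that Bob can correct his errors.

Scarinzi, Orsucci, Ferrari and Barletta~\cite{source} reduced this expense for Decoy-State BB84~\cite{decoy}. They passed the time- and intensity-dependent QBER to a Low-Density Parity-Check (LDPC) decoder, and in their simulated pass the key grew by almost 3\%, at an inefficiency $f\approx1.11$. Better codes can at most bring $f$ to one~\cite{sw}. The same limit appears in the recent tagging framework of Su, Pan and Ma~\cite{su} when the users do not know the photon numbers. Advantage distillation (see~\cite{krawec}) discards at least half of the bits and pays off only at high QBER.

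Two lines of work have reduced the cost at low QBER. Vollbrecht and Verstraete~\cite{vv} hash the parities of pairs and treat the mismatched pairs separately. This recurrence step was iterated for entanglement distillation in~\cite{hostens}, adapted to single-photon QKD in~\cite{watanabe}, and applied to decoy states by Ma \emph{et al.}~\cite{ma}. Mao \emph{et al.}~\cite{mao} observed that a parity of Cascade~\cite{cascade} leaks nothing if all its bits come from multi-photon pulses. We build on both ideas.

These decoy-state results are asymptotic. The estimate in~\cite{mao} also treats the disclosed blocks as random samples, although a binary search steers them toward errors, which Eve can correlate with the photon number. Moreover, revealing the error positions forfeits the vacuum contribution to the key~\cite{hayashi,tupkary}. In the downlink of~\cite{source} this loss cancels the whole gain of the recurrence step.

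\paragraph*{Paper novelty}
Theorem~\ref{th:key} gives a composable finite-key length for adaptive linear IR. It refunds one bit for each disclosed set that has no single-photon position. It also waives the phase-error cost of a single-photon position that is alone in its set, and it keeps the vacuum term wherever IR is one-way. Theorem~\ref{th:tree} gives an explicit protocol which, at all operating points evaluated, beats ideal one-way IR, the recurrence step, and the count of~\cite{mao} even with a perfectly efficient Cascade. Theorem~\ref{th:upper} limits what any further improvement can bring. No change of hardware is required. All numerical values are evaluations of closed formulas; no simulation was run.

\paragraph*{Paper organization}
Sec.~\ref{sec:prelim} fixes the setting and Sec.~\ref{sec:model} describes the admissible IR protocols. Sec.~\ref{sec:key} proves the key length. Sec.~\ref{sec:tree} analyzes the tree protocol, and Sec.~\ref{sec:upper} derives the upper bound. Sec.~\ref{sec:results} evaluates the rates for the downlink, and Sec.~\ref{sec:concl} concludes.

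\section{Preliminaries}
\label{sec:prelim}

Throughout, $\log$ has base two and $h_2$ is the binary entropy.

\subsection{Decoy-State BB84}

We make the usual device assumptions~\cite{lim}. Alice sends phase-randomized coherent pulses with independently chosen intensities, bases and bits. Bob chooses his basis actively, has a basis-independent detection probability, and assigns double clicks at random, so his measurement reduces to one on a qubit~\cite{squash}. The public channel is authenticated and Eve's attack is arbitrary.

The sifted $Z$-basis positions are divided into \emph{classes} according to public labels: intensity, time, and the reading of the channel monitor. Class $c$ has $n_c\ge2$ positions. The error pattern is $\mathbf e=\mathbf z_A\oplus\mathbf z_B$.

Each pulse has a definite photon number, and a single photon may be prepared as half of a Bell pair. At a single-photon position $i$, the bit error $e_i$ and the virtual phase error $g_i$ are the outcomes of the commuting observables $Z\otimes Z$ and $X\otimes X$. Let $\theta$ be the table that counts, for each class and each value of $e_i$, the positions of four kinds: vacuum, multi-photon, single-photon with $g_i=0$, and single-photon with $g_i=1$.

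Parameter estimation uses the $X$-basis data and the size and error count of every class. It returns a set $\Theta$ of tables such that
\begin{equation}
\Pr[\theta\notin\Theta]\le\varepsilon_{\rm PE}.
\label{eq:pe}
\end{equation}
Such sets are standard. Given the photon numbers and the errors, the intensities are independent with known laws. Given the $X\otimes X$ outcomes of all sifted single photons, their bases are independent as well. Tail bounds then yield constraints as in~\cite{lim}, which can be imposed on the whole pass and on each time bin. Any sharper estimate that satisfies~\eqref{eq:pe} may be used instead.

A protocol is \emph{$\varepsilon$-secure} if the joint state of the two keys and Eve is within trace distance $\varepsilon$ of the state in which both keys are replaced by one uniform string of the announced length.

\subsection{The One-Way Benchmark}

Consider a class with QBER $q$, vacuum fraction $s_0$ and single-photon fraction $s_1$. Let $q_1$ and $\phi$ be the bit- and phase-error rates of its single photons, and put
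\begin{equation}
R_0=s_1[1-h_2(\phi)]-h_2(q).
\end{equation}
The key formula used in~\cite{source} gives, per sifted bit and asymptotically,
\begin{equation}
R_{\rm ow}(f)=R_0+s_0-(f-1)h_2(q).
\label{eq:ow}
\end{equation}
If the classes resolve the instantaneous QBER, then $f\ge1$ for every code and every choice of Log-Likelihood Ratios (LLRs)~\cite{sw}. The rate to beat is therefore $R_{\rm ow}(1)$.

\subsection{Three Standard Bounds}

\paragraph{Leftover hashing {\rm\cite[Sec.~5.5]{renner}}}
Let $\rho_{ZE}$ be subnormalized and classical on $Z$, with $\rho_{ZE}\le\alpha\,I_Z\otimes\sigma_E$. Two-universal hashing of $Z$ to $\ell$ bits gives a state whose trace distance from a uniform key, independent of $E$ and of the seed, is at most
\begin{equation}
\tfrac12\sqrt{2^\ell\alpha\,\tr\rho\,\tr\sigma}.
\label{eq:lhl}
\end{equation}

\paragraph{Exact counts {\rm\cite[Ch.~10]{ms}}}
A binomial variable with $N\ge1$ trials and integer mean equals its mean with probability at least $(2N)^{-1/2}$. Applying this twice, a trinomial variable with integer means equals them with probability at least $(2N)^{-1}$.

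\paragraph{Lower tail}
For independent $r_a\ge0$ and $x\ge0$,
\begin{equation}
\Pr\Big[\sum_a r_a<\sum_a\mathbb E r_a-x\Big]\le\exp\Big(\frac{-x^2}{2\sum_a\mathbb E r_a^2}\Big).
\label{eq:tail}
\end{equation}
This is the Chernoff bound with $\exp(-u)\le1-u+u^2/2$ for $u\ge0$.

\section{Model of the Interactive Reconciliation}
\label{sec:model}

\subsection{Admissible Protocols}

Each class is declared \emph{one-way} or \emph{interactive} from its labels. Alice sends only parities of $\mathbf z_A$. During IR, Bob uses $\mathbf z_B$ only to compute the same parities and add them to hers, so he sees only parities of $\mathbf e$.
\begin{enumerate}
\item Each interactive class is shuffled by an independent, uniformly random public permutation. We call the shuffled positions \emph{slots}.
\item The interactive classes are reconciled. The choice of parities and Bob's actions may depend only on the class sizes, one predicted QBER per class, public seeds, and the shuffled error patterns.
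\item The one-way classes are reconciled by syndromes, with arbitrary LLRs.
\item The strings are compared through $\lceil\log(1/\varepsilon_{\rm cor})\rceil$ uniformly random parities, and a mismatch causes an abort.
\item Bob announces a length $\ell$, and both users apply a random two-universal hash with $\ell$ output bits.
\end{enumerate}
Step 2 covers Cascade and rate-adaptive LDPC schemes. Its restriction to one QBER per class is mild: in~\cite{source}, one LLR per block and intensity performed as well as the instantaneous values.

Let $\lambda$ be the total number of parities sent, including those of step 4. Let $M$ consist of the result of step 4, the error counts of the one-way classes, and any retransmission requests in step 3. We treat $M$ as public and assume that it takes at most $2^\kappa$ values. The error counts contribute $\log(n_c+1)$ bits per one-way class to $\kappa$.

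\subsection{Atoms and Refunds}

After step 2, Bob lists some \emph{atoms}. These are pairwise disjoint nonempty sets of slots, each inside one class, whose indicator vectors lie in the linear span of the parities sent in step 2. The list may depend only on the data allowed in that step.

A position of an interactive class is \emph{tagged} if it is not a single-photon position. Vacuum positions count as tagged because Eve may know Bob's bit there, and the error pattern then reveals Alice's.

For each class choose $\hat\phi_c\in(0,\frac12]$, possibly as a function of the data that determine $\Theta$. A single-photon position $i$ of class $c$ gets the weight
\begin{equation}
L_i=\begin{cases}-\log(1-\hat\phi_c),&g_i=0,\\ -\log\hat\phi_c,&g_i=1.\end{cases}
\end{equation}
The \emph{refund} of an atom $a$ is
\begin{equation}
r_a=\begin{cases}1,&\text{if all its positions are tagged},\\
L_i,&\text{if $i$ is its only untagged position},\\
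0,&\text{otherwise}.\end{cases}
\end{equation}

The refunds are not observable, but their sum can be bounded from $\theta$. Within a class, and among the positions with $e_i=b$, let $\tau_b$ be the tagged fraction. Let $\chi_{b,k}$ be the average of $L_i^k$ over the same positions, with tagged positions counted as zero. For an atom with $w_0$ correct and $w_1$ erroneous slots, and $k=1,2$, define
\begin{align}
m_k(a)={}&\tau_0^{w_0}\tau_1^{w_1}+w_0\chi_{0,k}\,\tau_0^{w_0-1}\tau_1^{w_1}\nonumber\\
&+w_1\chi_{1,k}\,\tau_0^{w_0}\tau_1^{w_1-1},
\label{eq:moments}
\end{align}
where $0^0=1$ and terms with a vanishing prefactor $w_b$ are omitted. Put $A_k(\theta)=\sum_a m_k(a)$. Finally, let $D=\prod_c n_c^2$, with the product over the interactive classes.

\begin{lemma}
\label{lem:sample}
In the virtual experiment in which the $g_i$ are measured, except with probability $\varepsilon_{\rm S}$,
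\begin{equation}
\sum_a r_a\ge A_1-\sqrt{2A_2\ln(D/\varepsilon_{\rm S})}.
\label{eq:sample}
\end{equation}
\end{lemma}

\begin{proof}
Condition on all unshuffled data, on the seeds, and on the shuffled error patterns. This fixes $\theta$, the weights, and the atoms as sets of slots.

In each class, the permutation is now a uniform bijection from correct positions to correct slots, together with an independent one from erroneous positions to erroneous slots. Each slot thus receives one of three symbols: tagged, untagged with $g=0$, or untagged with $g=1$.

The law of these symbols can be obtained by drawing them independently, with the frequencies of their class and error value, and conditioning on the exact counts. Let $n_{c,b}$ count the slots of class $c$ with error value $b$. For that class, the counts are exact with probability at least $(4n_{c,0}n_{c,1})^{-1}\ge n_c^{-2}$, or at least $(2n_c)^{-1}\ge n_c^{-2}$ if one group is empty. Conditioning therefore raises probabilities by a factor of at most $D$.

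Under independent draws the $r_a$ are independent, because the atoms are disjoint, and $\mathbb E r_a^k=m_k(a)$. Now apply~\eqref{eq:tail}.
\end{proof}

\section{Secret Key Length}
\label{sec:key}

Let $S_0$ be the number of vacuum positions in the one-way classes. Let $\mathcal S$ be the set of single-photon positions in all classes, and $S_1=|\mathcal S|$. Define
\begin{equation}
F(\theta)=S_0+\sum_{i\in\mathcal S}(1-L_i)+A_1-\sqrt{2A_2\ln(D/\varepsilon_{\rm S})}.
\label{eq:F}
\end{equation}
Given the list of atoms, this depends only on the table $\theta$.

\begin{theorem}
\label{th:key}
An admissible protocol that outputs
\begin{equation}
\ell=\Big\lfloor\min_{\theta\in\Theta}F(\theta)-\lambda-\kappa-2\log\frac1{2\varepsilon_{\rm PA}}\Big\rfloor
\label{eq:SKL}
\end{equation}
bits, and aborts if $\Theta$ is empty or $\ell\le0$, is $\varepsilon$-secure against coherent attacks with
\begin{equation}
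\varepsilon=\varepsilon_{\rm cor}+2\sqrt{\varepsilon_{\rm PE}+\varepsilon_{\rm S}}+\varepsilon_{\rm PA}.
\end{equation}
\end{theorem}

Suppose that all classes are one-way and that $\hat\phi_c=\phi^+$, an upper bound on the phase-error rate. Then $F\ge S_0+S_1[1-h_2(\phi^+)]$, which is the standard expression. The new term is $A_1$. Choosing $\hat\phi_c$ class by class also allows the phase-error cost to follow the channel.

\begin{proof}
\emph{Step 1: classical record.}
Let $\mathbf v$ be Alice's bits at the $S_0$ vacuum positions of the one-way classes. Give Eve a record $\gamma$ that contains:
\begin{itemize}
\item the labels, photon numbers and $X$-basis data;
\item the permutations and the seeds of steps 2--4;
\item Bob's bits at those $S_0$ positions;
\item $e_i$ at every other position;
\item Alice's bits at all remaining positions outside $\mathcal S$.
\end{itemize}
A vacuum pulse does not depend on Alice's bit, so $\mathbf v$ is uniform and independent of $\gamma$ and of all quantum systems. Bob's messages in step 2 and the atoms are functions of $\gamma$. The value of $M$, and whether IR succeeded, are functions of $(\gamma,\mathbf v)$.

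Give Eve all purifying systems too. Before the key bits in $\mathcal S$ are measured, the state for a given $\gamma$ is
\begin{equation}
\ket{\psi_\gamma}=\sum_{\mathbf g}\ket{\Phi_{\mathbf e,\mathbf g}}\ket{\psi_{\gamma,\mathbf g}}_E .
\end{equation}
Here $\ket{\Phi_{\mathbf e,\mathbf g}}$ is the product of Bell states on $\mathcal S$ with the indicated errors. The squared norm is the probability $p(\gamma)$.

Branches $(\gamma,\mathbf v)$ that abort contribute nothing to the trace distance. Branches that accept unequal strings contribute at most their total probability, which is at most $\varepsilon_{\rm cor}$. On the other branches the two keys agree, and $B=\min_\Theta F$ is a function of $\gamma$ and the value $m$ of $M$. We consider only these branches, and write $p(\gamma,m)$ for their probability.

\emph{Step 2: restricting the phase errors.}
Let $T$ be the number of fully tagged atoms. Call a single-photon position \emph{exposed} if it is the only one in some atom. Let $U$ be the number of exposed positions, and $K$ the set of the other $S_1-U$ single-photon positions. Then
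\begin{align}
\Xi&:=S_0+\sum_{i\in\mathcal S}(1-L_i)+\sum_a r_a\nonumber\\
&=S_0+S_1+T-\sum_{i\in K}L_i .
\end{align}
If $\theta\in\Theta$ and~\eqref{eq:sample} holds, then $\Xi\ge F(\theta)\ge B$. So $\Xi<B$ has probability at most $\varepsilon_{\rm PE}+\varepsilon_{\rm S}$ when $\mathbf g$ is measured.

For fixed $(\gamma,m)$, let $J$ be the set of patterns $\mathbf g_K$ with $\Xi\ge B$. The numbers $\prod_{i\in K}2^{-L_i}$ sum to one over all patterns, and hence
\begin{equation}
|J|\le2^{S_0+S_1+T-B}.
\label{eq:J}
\end{equation}

In each branch, project the state onto $\mathbf g_K\in J$. A projector $P$ moves a vector $\psi$ by at most $\|\psi\|\,\|(I-P)\psi\|$ in trace distance. By Cauchy--Schwarz over the branches, the total change is at most $\sqrt{\varepsilon_{\rm PE}+\varepsilon_{\rm S}}$. We pay this twice, once for the real and once for the ideal output.

\emph{Step 3: Eve's knowledge before the parities.}
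The projected vector has the form $\sum_{\mathbf u\in J}\ket{\Phi_{\mathbf e_K,\mathbf u}}\ket{\psi'_{\mathbf u}}$, where $\psi'_{\mathbf u}$ lives on $E$ and the exposed pairs. As in~\cite{bf}, Cauchy--Schwarz bounds its density operator by
\begin{equation}
|J|\sum_{\mathbf u\in J}\ket{\Phi_{\mathbf e_K,\mathbf u}}\!\bra{\Phi_{\mathbf e_K,\mathbf u}}\otimes\ket{\psi'_{\mathbf u}}\!\bra{\psi'_{\mathbf u}}.
\end{equation}

Measure Alice's qubits in the $Z$ basis, discard Bob's, and give Eve the exposed bits $\mathbf y$. Every Bell state yields a uniform bit. Restricting $\mathbf v$ to the branches under consideration can only decrease the operator. Therefore
\begin{equation}
\rho_{\mathbf z_K\mathbf v\,E\mathbf y}\le\alpha\,I\otimes\sigma_{E\mathbf y},\qquad
\alpha=|J|\,2^{-(S_1-U)-S_0},
\label{eq:op}
\end{equation}
with $\sigma$ classical on $\mathbf y$ and $\tr\sigma\le p(\gamma)$.

\emph{Step 4: the parities.}
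For fixed $(\gamma,m)$, Alice's message is $H\mathbf z_A$ for a fixed matrix $H$ with $\lambda$ rows. The row space of $H$ contains the indicators of the $T+U$ atoms that have at most one single-photon position. These indicators are linearly independent, and they vanish on $K$ and on the positions of $\mathbf v$. The restriction of $H$ to those columns thus has rank at most $\lambda-T-U$.

For each $\mathbf y$, the message therefore takes at most $2^{\lambda-T-U}$ values. Tensor the $\mathbf y$-block of $\sigma$ with the projector onto these values. Then~\eqref{eq:op} still holds with the message given to Eve, and now $\tr\sigma\le2^{\lambda-T-U}p(\gamma)$. Since the other bits of $\mathbf z_A$ are determined by $(\gamma,\mathbf y)$, it also holds for the whole string.

\emph{Step 5: hashing.}
By~\eqref{eq:J}, $\alpha\,2^{\lambda-T-U}\le2^{\lambda-B}$. Hence, by~\eqref{eq:lhl} and~\eqref{eq:SKL}, the branch $(\gamma,m)$ contributes at most
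\begin{equation*}
\tfrac12\sqrt{2^{\ell+\lambda-B}p(\gamma)p(\gamma,m)}\le\varepsilon_{\rm PA}2^{-\kappa/2}\sqrt{p(\gamma)p(\gamma,m)}.
\end{equation*}
Since $\sum_m\sqrt{p(\gamma,m)}\le2^{\kappa/2}\sqrt{p(\gamma)}$, these contributions sum to at most $\varepsilon_{\rm PA}$.
\end{proof}

\section{Tree Reconciliation}
\label{sec:tree}

Theorem~\ref{th:key} rewards short parities, but they are wasteful unless each tells Bob a full bit. This happens when a block is known to contain an odd number of errors, because its two halves are then equally likely to be the odd one. We send such parities directly and compress all others, following the principle of~\cite{vv,hostens}.

\subsection{The Protocol}

Fix a depth $d$ and a class of $n$ slots. We take $n$ to be a multiple of $2^d$; any remainder can be disclosed. The \emph{nodes} of level $j=0,\dots,d$ are the consecutive blocks of $2^j$ slots. Each node of level $j\ge1$ has a left and a right child. A node is \emph{odd} or \emph{even} according to its number of errors, and \emph{clean} if it has none.

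Alice first sends a syndrome of the string of level-$d$ parities, from which Bob finds the odd nodes of that level. Then, for $j=d-1,\dots,0$:
\begin{enumerate}
\item Bob announces the odd nodes of level $j+1$.
\item For each of them, Alice sends the parity of its left child.
\item For the even nodes, she sends one syndrome of the string of their left-child parities.
\item Bob decodes, and so finds the odd nodes of level $j$.
\end{enumerate}
After $d$ round trips Bob knows the error pattern.

Call a node \emph{open} if its parent is odd and either it is a left child or its parent is open. Nodes of level $d$ are not open. By induction, the indicator of an open node lies in the span of the directly sent parities. As atoms we take the open clean nodes and the open erroneous slots. They are disjoint, because a clean node contains no error and has no open descendant. The protocol is thus admissible.

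\subsection{Key Rate}

Let $\pi_j=\frac12[1-(1-2q)^{2^j}]$ and $\omega_d=0$. For $j<d$ define
\begin{align}
\omega_j&=\tfrac12(1-\pi_j)(1+\omega_{j+1}),\label{eq:omega}\\
a_j&=2^{-j-1}\pi_j(1-q)^{2^j}(1+\omega_{j+1}).\label{eq:a}
\end{align}
The tagged fractions of the correct and erroneous positions are
\begin{equation}
\tau_0=1-\frac{s_1(1-q_1)}{1-q},\qquad\tau_1=1-\frac{s_1q_1}{q}.
\end{equation}
Finally, put
\begin{align}
T_d&=a_0\tau_1+\sum_{j=0}^{d-1}a_j\tau_0^{2^j},\\
\xi_d&=\min\bigg\{\frac{a_0}{q},\ \frac1{1-q}\sum_{j=0}^{d-1}2^ja_j\tau_0^{2^j-1}\bigg\}.
\end{align}

\begin{theorem}
\label{th:tree}
Let $n\to\infty$ with the QBER tending to $q\in(0,\frac12)$. Suppose that $\Theta$ determines $s_1$, $q_1$ and $\phi\in(0,\frac12]$ up to $o(1)$; the correlation between bit and phase errors may be arbitrary. With random linear syndromes, the tree protocol succeeds with probability tending to one, discloses $h_2(q)$ bits per slot, and achieves the key rate
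\begin{equation}
R_d=R_0+G_d,\qquad G_d=T_d+\xi_d\,s_1h_2(\phi).
\label{eq:Rd}
\end{equation}
\end{theorem}

\begin{proof}
First let the errors be independent with probability $q$. A node of level $j$ is then odd with probability $\pi_j$.

\emph{Disclosure.}
Given the error parities of level $j+1$, the left children of the even nodes are independently odd with probability $\beta_j=\pi_j^2/(1-\pi_{j+1})$. Random linear syndromes reach the corresponding entropies~\cite{sw}. With an arbitrarily small excess rate, the number of bits sent per slot is
\begin{equation}
\frac{h_2(\pi_d)}{2^d}+\sum_{j=0}^{d-1}\frac{\pi_{j+1}+(1-\pi_{j+1})h_2(\beta_j)}{2^{j+1}}.
\label{eq:leak}
\end{equation}
The chain rule for two siblings, familiar from Peres' extractor~\cite{peres}, reads
\begin{equation*}
2h_2(\pi_j)=h_2(\pi_{j+1})+\pi_{j+1}+(1-\pi_{j+1})h_2(\beta_j).
\end{equation*}
It makes~\eqref{eq:leak} telescope to $h_2(q)$.

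\emph{Atoms.}
Whether a node is open depends on its own errors only through their parity. Take a random odd node of level $j<d$. Its parent is odd exactly when its sibling is even, which has probability $1-\pi_j$. In that case it is open if it is a left child, or if it is a right child of an open parent. By downward induction, it is open with the probability $\omega_j$ of~\eqref{eq:omega}. In particular, there are $q\omega_0=a_0$ open erroneous slots per slot.

Similarly, a node of level $j$ is clean with probability $(1-q)^{2^j}$, and its sibling is odd with probability $\pi_j$. It is then open with probability $(1+\omega_{j+1})/2$. There are $2^{-j}$ such nodes per slot, so the density of clean atoms of level $j$ is $a_j$.

\emph{Arbitrary errors.}
All these counts are sums of bounded terms over independent level-$d$ nodes. Deviations of order $n$, like decoding failures, thus have exponentially small probability. A shuffled pattern of given weight has the independent law, with the empirical QBER as parameter, conditioned on an event of probability at least $(2n)^{-1/2}$. The conclusions therefore hold for every error pattern of that weight.

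\emph{Key length.}
Choose $\hat\phi=\phi$, so that $\sum_{i\in\mathcal S}L_i=ns_1h_2(\phi)+o(n)$ for every $\theta\in\Theta$. By~\eqref{eq:moments}, up to $o(1)$,
\begin{align*}
\frac{A_1}n&=T_d+a_0\chi_{1,1}+\chi_{0,1}\sum_{j<d}2^ja_j\tau_0^{2^j-1}\\
&\ge T_d+\xi_d\,[q\chi_{1,1}+(1-q)\chi_{0,1}].
\end{align*}
The bracket equals $\frac1n\sum_{i\in\mathcal S}L_i$, so $A_1\ge nG_d-o(n)$. The square root in~\eqref{eq:F} is $O(\sqrt{n\log n})$, and~\eqref{eq:SKL} gives~\eqref{eq:Rd}.
\end{proof}

For a fixed number of classes the rates add, and each class can be assigned the better of $R_d$ and $R_{\rm ow}$. The tree beats ideal one-way IR whenever $G_d>s_0$. If its syndromes have inefficiency $f$, only the compressed part of~\eqref{eq:leak} is affected:
\begin{equation}
R_d(f)=R_d-(f-1)\Big[h_2(q)-\sum_{j=1}^d2^{-j}\pi_j\Big].
\label{eq:Rdf}
\end{equation}

\section{Limits of Two-Way Post-Processing}
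\label{sec:upper}

Consider any classical post-processing of the sifted bits $X,Y$ of one class, with local randomness and unlimited public discussion. Let $C$ be the largest asymptotic key rate that is secure against all attacks reproducing the yield and the error rates of every photon number. Let $q_1,\phi\le\frac12$.

Earlier upper bounds~\cite{ma,curty} retain the single-photon part and leave a gap of order $q\log(1/q)$. We narrow it by letting Eve forget what she knows at the erroneous positions, a device known from classical erasure sources~\cite{mw,ggk}.

\begin{theorem}
\label{th:upper}
Let $W=s_1(1-q_1)+\frac{s_0}2+q$ and $\delta=\frac{\phi}{1-q_1}\cdot\frac{q+s_0/2}{W}$. Then
\begin{equation}
C\le W\Big[1-h_2\Big(\frac qW\Big)-h_2\Big(\frac{s_1\phi}W\Big)+2h_2(\delta)\Big].
\label{eq:upper}
\end{equation}
\end{theorem}

\begin{proof}
Eve measures the photon number of each pulse and delivers one photon with the required yield, as follows.
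\begin{itemize}
\item For a vacuum pulse, she delivers a maximally mixed photon.
\item For a multi-photon pulse, she stores one photon and forwards another with a random Pauli error known to her. Once the basis is announced, she knows $X$ and $Y$.
\item For a single photon, she applies a bit flip with probability $q_1$, a phase flip with probability $\phi$, and otherwise nothing. She keeps the purification.
\end{itemize}
In the last case she can test for the bit flip. If there was none, she holds
\begin{equation*}
\ket{\varphi_X}=\sqrt{1-\phi_0}\ket0+(-1)^X\sqrt{\phi_0}\ket1,\quad\phi_0=\frac{\phi}{1-q_1}.
\end{equation*}

The attack is independent and identical across rounds. The intrinsic-information bound~\cite{mw,christandl} therefore gives $C\le I(X;Y|E')$ for any $E'$ obtained from Eve's system by a channel.

At correct multi-photon positions, let $E'$ be a flag together with $X$. These positions contribute zero. All other positions, of total probability $W$, share a second flag. There $E'$ is $\ket{\varphi_X}$ at correct single-photon positions and $\ket0$ otherwise.

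Given the second flag, $X$ and $Y$ are uniform and differ with probability $q/W$. Hence $H(XYE')\ge1+h_2(q/W)$. The average state of $E'$ is diagonal, with $H(E')=h_2(s_1\phi/W)$.

Given also $X=x$, or $Y=x$, the state of $E'$ is a mixture of $\ket{\varphi_x}$ and $\ket0$, the latter with weight $(q+s_0/2)/W$. In the basis containing $\ket{\varphi_x}$, its diagonal is $(1-\delta,\delta)$. Thus $H(XE')$ and $H(YE')$ are at most $1+h_2(\delta)$. Substituting into
\begin{equation*}
I(X;Y|E')=H(XE')+H(YE')-H(XYE')-H(E')
\end{equation*}
and multiplying by $W$ gives~\eqref{eq:upper}.
\end{proof}

\begin{corollary}
\label{cor}
Let $q\to0$ with $s_0,q_1,\phi=O(q)$ and $s_1\to1-\tau\in(0,1)$. Then, up to $o(q)$,
\begin{equation}
\sum_{j\ge0}\tau^{2^j}\le\frac{C-R_0}{q}-\tau_1\le\frac{s_0}{2q}+\sum_{j\ge0}\log\big(1+\tau^{2^j}\big),
\label{eq:sandwich}
\end{equation}
the error term referring to $C$. The lower bound is approached by the tree protocol as $d$ grows. The two bounds on $C$ differ by at most $0.443\,\tau q+s_0/2+o(q)$.
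\end{corollary}

\begin{proof}
For fixed $d$, we have $\tau_0\to\tau$, and~\eqref{eq:omega} and~\eqref{eq:a} give $a_j/q\to1-2^{j-d}$. Using $G_d\ge T_d$ and then letting $d$ grow yields the lower bound.

For the upper bound, note that $W=s_1+\tau_1q+s_0/2$ and $\delta=O(q^2)$. Expanding the entropies,
\begin{align*}
Wh_2(q/W)&=h_2(q)+q\log W+O(q^2),\\
Wh_2(s_1\phi/W)&=s_1h_2(\phi)+O(q^2).
\end{align*}
Thus $C\le R_0+\tau_1q+s_0/2-q\log(1-\tau)+o(q)$. It remains to use $(1-\tau)^{-1}=\prod_{j\ge0}(1+\tau^{2^j})$.

For the difference, put $c=1/\ln2-1<0.443$ and
\begin{equation*}
u(x)=c(x-x^2)+x-\log(1+x).
\end{equation*}
Then $u(0)=u'(0)=u(1)=0$, $u''(0)>0$, and $u'$ is concave. So $u$ first rises and then falls, and $u\ge0$ on $[0,1]$. Summing $\log(1+x)-x\le c(x-x^2)$ over $x=\tau^{2^j}$ telescopes to $c\tau$.
\end{proof}

Hence the cost of IR is $h_2(q)-O(q)$ for every protocol. In particular, the multi-photon share of $h_2(q)$ cannot be waived in full, as an idealized formula in~\cite{mao} suggests. If $s_0=o(q)$ and $\tau_1\to\tau$, the gain of the tree over one-way IR approaches at least $2\tau q$. This is a fraction of at least $2/2.443>81\%$ of the largest possible gain.

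\section{Results for the Satellite Downlink}
\label{sec:results}

We use the receiver of~\cite{source}. The signal intensity is $\mu=0.59$, the misalignment error is $d_{\rm mis}=\sin^2(5^\circ)$, and the noise probability is $r=3\cdot10^{-6}$ per detector. To first order in $r$ and in the transmission $\eta$, a $k$-photon pulse gives a click with probability $k\eta+2r$ and an error with probability $k\eta d_{\rm mis}+r$. With $x=r/\eta$,
\begin{align}
q&=\frac{\mu d_{\rm mis}+x}{\mu+2x},&q_1=\phi&=\frac{d_{\rm mis}+x}{1+2x},\nonumber\\
s_0&=\frac{2x\exp(-\mu)}{\mu+2x},&s_1&=\frac{\mu\exp(-\mu)(1+2x)}{\mu+2x}.
\end{align}
The roughly 35 million sifted bits reported in~\cite{source} correspond to a mean transmission near $3\cdot10^{-4}$. Table~\ref{tab} evaluates the signal class there and on either side. Its last column is a fiber link with $\mu=0.48$, $d_{\rm mis}=0.033$ and $x=0$, close to the setting of~\cite{ma}. Every row assumes exact knowledge of the single-photon parameters.

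\begin{table}[t]
\centering
\setlength{\tabcolsep}{3pt}
\begin{tabular}{|l|r|r|r|r|}
\hline
\textbf{Transmission} $\eta$&$6\cdot10^{-4}$&$3\cdot10^{-4}$&$10^{-4}$&\textbf{Fiber}\\ \hline
\multicolumn{5}{|l|}{\textit{Parameters}}\\ \hline
$q$&0.01580&0.02374&0.05305&0.03300\\
$q_1=\phi$&0.01247&0.01725&0.03547&0.03300\\
$s_0$&0.00924&0.01817&0.05117&0\\
$s_1$&0.55054&0.54688&0.53335&0.61878\\
$T_5$&0.01773&0.02667&0.05614&0.02574\\
$\xi_5$&0.0311&0.0453&0.0914&0.0538\\ \hline
\multicolumn{5}{|l|}{\textit{Rates with ideal codes}}\\ \hline
One-way, $R_{\rm ow}(1)$&0.3893&0.3343&0.1674&0.2801\\
Recurrence~\cite{ma}&0.3885&0.3294&0.1479&0.2954\\
Idealized count of~\cite{mao}&0.3977&0.3422&0.1711&0.3108\\
\textbf{Tree,} $R_5$&\textbf{0.3995}&\textbf{0.3459}&\textbf{0.1831}&\textbf{0.3128}\\
Gain over one-way&2.6\%&3.5\%&9.4\%&11.7\%\\ \hline
\multicolumn{5}{|l|}{\textit{Rates with syndromes of inefficiency $f=1.11$}}\\ \hline
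One-way, as in~\cite{source}&0.3764&0.3165&0.1345&0.2571\\
\textbf{Tree,} $R_5(f)$&\textbf{0.3940}&\textbf{0.3385}&\textbf{0.1693}&\textbf{0.3033}\\
Gain over one-way&4.7\%&7.0\%&26\%&18\%\\ \hline
\end{tabular}
\vspace{2mm}
\caption{Asymptotic secret bits per sifted signal bit.}
\label{tab}
\end{table}

The two earlier interactive schemes are evaluated favorably. The recurrence step is the case $d=1$. We give it the sharper phase-error cost $(1-q/2)s_1(1-q_1)h_2(\phi/(1-q_1))$, which holds when bit and phase errors never coincide and does not exceed its worst-case cost. Even so, it falls below one-way IR on the downlink.

For~\cite{mao} we grant Cascade a disclosure of exactly $h_2(q)$ and, for every error, a complete bisection into blocks of sizes $1,1,2,4,\dots$ This gives $R_0+q(2\Delta+\Delta^2+\Delta^4+\cdots)$, where $\Delta=1-s_0-s_1$. That row is an idealization without a security proof, since Cascade has $f>1$. The proved rate $R_5$ exceeds it in every column.

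The tree gains most at low transmission, where the key is scarcest. The last block of the table assumes that its syndromes reach the inefficiency reported in~\cite{source}; we have not constructed such codes. Decoy and vacuum intensities have a large $s_0$ and are best left one-way, so their treatment in~\cite{source} carries over.

The sampling term in~\eqref{eq:F} is small at the size of one pass. Take $n=3.3\cdot10^7$ signal bits at $\eta=3\cdot10^{-4}$, split into eight equal classes, and $\varepsilon_{\rm S}=10^{-20}$. Then $\ln(D/\varepsilon_{\rm S})<290$. With atoms at their nominal densities, $A_2\le nT_5+\log(1/\phi)(A_1-nT_5)$, and the square root lowers the refund $nG_5$ by less than $3\cdot10^4$ bits. For comparison, the table gives a gain of about $3.8\cdot10^5$ bits with ideal codes and $7.3\cdot10^5$ bits with $f=1.11$. These figures exclude the width of $\Theta$, which Theorem~\ref{th:key} accounts for but which we have not evaluated for a full pass.

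\section{Conclusions}
\label{sec:concl}

The Slepian--Wolf limit bounds what Alice must disclose in Decoy-State BB84, but the key that the disclosure costs can be smaller. We proved a composable finite-key length that captures the difference, and gave a protocol that exploits it in a few round trips. On the downlink of~\cite{source}, its gain comes on top of everything that instantaneous QBER information and perfect one-way codes can provide. The upper bound shows that, at small QBER, no classical post-processing can gain more than $O(q)$ per sifted bit.

Two theoretical questions remain open. One is the exact first-order coefficient between the two sides of~\eqref{eq:sandwich}. The other is whether part of the vacuum contribution can be kept in an interactive class, for instance by announcing only some of the odd nodes. A practical next step is to design codes for the tree levels and to evaluate~\eqref{eq:SKL} on recorded passes.

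\end{document}
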